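\documentclass[reprint,aps,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\TL}{\mathcal{T}_L}
\newcommand{\tm}{t_{\max}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{Gaussian component of the pseudocritical point of explosive percolation in finite dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of explosive percolation (EP) on hypercubic lattices of volume $V$ indicate that the dynamic pseudocritical point $\TL$ is normally distributed, with standard deviation $V^{-\theta}$ and $\theta=1/2$. The explanation offered so far is heuristic. For the product and sum rules in every dimension $d\ge2$, we prove that $\TL$ contains an independent binomial, hence asymptotically normal, component, and that its standard deviation is at least $V^{-1/2}(\ln V)^{-C}$. Thus $\theta\le1/2$, without any scaling hypothesis. The logarithm can be dropped if the threshold lies below full occupation. The proof combines an exact symmetry of the Achlioptas process with a multiscale argument showing that the largest jump occurs while at least $V(\ln V)^{-C}$ bonds are still empty. We also show that, at fixed bond density, the statistics of large clusters cannot change over a window narrower than $V^{-1/2}$. The conventional and event-based ensembles are therefore inequivalent whenever the event-based window is narrower than this. The matching upper bound on the fluctuation remains open.
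\end{abstract}

\maketitle

\section{Introduction}

In explosive percolation (EP), two empty bonds are offered at each step, and a rule that penalizes large clusters decides which one is inserted~\cite{ADS}. The product rule compares the products of the cluster sizes at the two ends of each bond, and the sum rule compares their sums. Both rules delay percolation and make it abrupt, on the complete graph and on lattices~\cite{Ziff}.

On the complete graph the transition is known to be continuous~\cite{daCosta,RW}, and bounded-size rules are understood in detail (see Ref.~\cite{KR} and references therein). For the product and sum rules on lattices, the knowledge of criticality is numerical. Grassberger \emph{et al.}~\cite{GCBSP} found a bimodal order parameter, and a scaling window whose width is close to $V^{-1/2}$, where $V$ is the number of sites.

Li, Wang, and Deng~\cite{LWD23,LWD24} traced these anomalies to the sample-to-sample fluctuation of the dynamic pseudocritical point $\TL$, the bond density at which the largest cluster makes its largest jump. In dimensions $d=2$ to $6$ they observed standard finite-size scaling (FSS) around $\TL$, in a window $V^{-1/\nu^*}$ with $\nu^*=d\nu$ and $1/\nu^*>1/2$. They found $\TL$ itself to be normal, with a larger standard deviation $\sigma(\TL)\sim V^{-\theta}$, and they proposed $\theta=1/2$ on the ground that most inserted bonds should be irrelevant to the giant cluster and nearly uncorrelated. Later and parallel work has tested and used this picture numerically~\cite{FG,LFFD,LLD}. We know of no proof of any part of it on a lattice.

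This work has three aims. The first is to identify insertions that are \emph{exactly} independent, and so to prove that $\TL$ has a normal component. The second is to prove $\theta\le1/2$ without assumptions. This requires showing that the transition is not postponed until almost no empty bonds remain, a danger that is real for other lattice rules~\cite{Cho}. The third is to derive the consequences for sampling at fixed bond density. Table~\ref{t1} summarizes the results. They are one-sided: we do not bound $\sigma(\TL)$ from above, and we do not prove that all of $\TL$ is normal.

\begin{table}[b]
\caption{Numerical findings of Ref.~\cite{LWD24} and the statements proved here, for both rules and all $d\ge2$. Here $T_L=\langle\TL\rangle$, and full occupation corresponds to the density $d$.}
\label{t1}
\begin{ruledtabular}
\begin{tabular}{ll}
Numerical & Proved\\ \hline
$\TL$ is normal & Independent normal component\\
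$\theta\approx1/2$ & $\theta\le1/2$\\
$\sigma\sim V^{-1/2}$ & $\sigma\ge cV^{-1/2}$ if $\limsup T_L<d$\\
$0<T_c<d$ & $1/100\le\TL\le d-(\ln V)^{-C}$\\
Anomalous FSS at $T_c$ & No window narrower than $V^{-1/2}$
\end{tabular}
\end{ruledtabular}
\end{table}

Several ideas have precedents. The last line of Table~\ref{t1} is an analog of the bound of Chayes, Chayes, Fisher, and Spencer~\cite{CCFS}, whose proof uses independent disorder with a tunable distribution. That $V^{-1/2}$ noise can mask an intrinsic exponent $\nu<2/d$ was proposed for disordered systems in Ref.~\cite{PSZ}; see also Ref.~\cite{WD}. Extracting a binomial part from a random variable is a classical device~\cite{McD}.

Section~\ref{s2} defines the model. Section~\ref{s3} derives the normal component and the fluctuation bound, and Sec.~\ref{s4} compares the two ensembles. Section~\ref{s5} locates $\TL$, and Sec.~\ref{s6} concludes.

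\section{Model and method}\label{s2}

\subsection{Achlioptas process}

Fix $d\ge2$. The lattice is the periodic box of side $L$, with $V=L^d$ sites and $N=dV$ bonds, all initially empty. After $t$ steps, $M=N-t$ bonds are empty.

An empty bond whose ends lie in clusters of sizes $a$ and $b$ has \emph{weight} $w(a,b)=ab$ (product rule) or $a+b$ (sum rule). A bond with both ends in one cluster is \emph{internal}. If that cluster has size $a$, its weight is $\omega(a)\equiv w(a,a)$. At each step a uniformly random pair of distinct empty bonds is offered and the lighter one is inserted, with a fair coin deciding ties. The other bond stays empty and may be offered again. The very last bond is simply inserted.

Weights never decrease in time, and both rules satisfy $w(a,b)\ge\max(a,b)$ and
\begin{equation}\label{eq:w}
\omega(a+b)\ge2w(a,b),\qquad w(5a/4,a/4)\le\omega(a).
\end{equation}
Let $R(e)$ count the other empty bonds that are at least as heavy as the empty bond $e$. The probability $p_e$ that $e$ is inserted next obeys
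\begin{equation}\label{eq:p}
R(e)/M^2\le p_e\le2/M.
\end{equation}

\subsection{Event-based ensemble and observables}

Let $\mathcal C_1(t)\ge\mathcal C_2(t)$ be the two largest cluster sizes, and let $\tm$ be the first maximizer of $\Delta(t)=\mathcal C_1(t+1)-\mathcal C_1(t)$. We set $\TL=\tm/V$ and $T_L=\langle\TL\rangle$, and write $\sigma(\TL)$ for the standard deviation. Let $\Pi_t$ be the collection of all clusters with at least three sites after $t$ steps. The conventional ensemble samples $\Pi_t$ at fixed $t$, whereas the event-based ensemble samples $\Pi_{\tm+k}$ at fixed $k$.

We write $\ell=\ln V$ and take $V$ large. The positive constants $c$ and $C$ may change from line to line and, unless stated otherwise, depend only on $d$. An event holds \emph{with high probability} (w.h.p.) if its failure probability is smaller than every power of $1/V$, uniformly over the history before the step considered.

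\section{Finite-size behaviors of dynamic pseudocritical points}\label{s3}

\subsection{The normal component}

Over a macroscopic range of densities, the evolution of the clusters is rigidly displaced by an independent binomial number of steps.

\begin{theorem}\label{th1}
For $0<\eta<1/2$, put $I_\eta=[\eta N,(1-\eta)N]$ and
\[
n=\lfloor c\,\eta^{16d-5}V\rfloor,\qquad \varepsilon=C\eta^{-32d}/V .
\]
The process can be coupled with a sequence $(\Pi^*_t)$, an integer $t^*$, and a variable $B\sim\mathrm{Bin}(n,1/2)$ independent of $((\Pi^*_t),t^*)$, so that outside an event of probability at most $\varepsilon$,
\begin{align}
\Pi_t&=\Pi^*_{t-B}&&\text{for all }t\in I_\eta,\label{eq:shift}\\
\tm&=t^*+B&&\text{if }\tm\in I_\eta.\label{eq:tshift}
\end{align}
\end{theorem}

\begin{proof}
We may assume $\varepsilon<1$.

\emph{Spectator steps.} Record each step as the pair (inserted bond, rejected bond). An admissible history has probability
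\begin{equation}\label{eq:hist}
\prod_t\chi_t\binom{N-t}{2}^{-1},
\end{equation}
where $\chi_t\in\{0,\frac12,1\}$ is the probability of the recorded decision. The binomial factors are the same for all histories.

Let $t_0=\lfloor(1-\eta/2)N\rfloor$ and $M_*=N-t_0$. Let $Q(e)$ be the set of the $4d-1$ bonds sharing a site with $e$, including $e$. Call one of the first $t_0$ steps a \emph{spectator} if its two bonds $e,f$ satisfy $Q(e)\cap Q(f)=\emptyset$, and no other of the first $t_0$ steps offers a bond of $Q(e)\cup Q(f)$. This property does not depend on the order of those steps.

Wherever a spectator is placed among the first $t_0$ steps, it sees four isolated sites, so its factor is $\chi=1/2$. It creates a dimer that no other of these steps touches. Moving it therefore changes no other decision, and leaves the configuration at time $t_0$ unchanged. Hence Eq.~\eqref{eq:hist} is invariant under arbitrary moves of the spectators.

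\emph{Number of spectators.} Let $q=8d-2$. A step avoids $r$ specified empty bonds with probability
\[
\frac{(M-r)(M-r-1)}{M(M-1)}=(1-1/M)^{2r}\,[1+O(M^{-2})],
\]
whatever the state. Fix $e,f$ with $Q(e)\cap Q(f)=\emptyset$. For the step made with $M$ empty bonds to be a spectator offering $\{e,f\}$, earlier steps must avoid $q$ empty bonds and later ones $q-1$. Up to a factor $1+O(1/M_*)$, this has probability
\[
\Big(\frac MN\Big)^{2q}\frac2{M^2}\Big(\frac{M_*}M\Big)^{2q-2}
=\frac2{N^2}\Big(\frac{M_*}N\Big)^{2q-2}.
\]
The number $J$ of spectators thus has mean
\[
\EE J=t_0(M_*/N)^{16d-6}[1+O(1/M_*)].
\]
For two steps whose sets $Q(e)\cup Q(f)$ are disjoint, the same calculation gives the product of the two probabilities, up to $1+O(1/M_*)$. The overlapping cases comprise $O(N^3)$ choices of bonds and $O(N^2)$ choices of times, each of probability $O(M_*^{-4})$. So $\mathrm{Var}\,J=O(N\eta^{-4})$, and Chebyshev's inequality gives $J\ge\EE J/2$ with probability at least $1-\varepsilon/3$.

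\emph{The displacement.} Draw $t_0$ independent uniform numbers in $[0,1]$, and use them in increasing order as labels of the first $t_0$ steps. By the invariance above, the probability density of the labeled history does not depend on the labels of the spectators. Given everything else, these labels are therefore independent and uniform.

Describe a spectator label $u$ by $\min(u,1-u)$ and by its side, early ($u<1/2$) or late. The sides are fair coins, independent of each other and of all remaining data. Call a spectator \emph{free} if $\min(u,1-u)\le\alpha\equiv\eta/4$. Given $J$, the number of free spectators is $\mathrm{Bin}(J,2\alpha)$. For a small enough constant in $n$, it is at least $n$ with probability at least $1-2\varepsilon/3$.

Select the first $n$ free spectators according to a fixed ordering of their inserted bonds, and let $B$ count the selected ones that are early. The \emph{reference history} is obtained by putting all selected spectators on the late side. Let $\Pi^*_t$ and $t^*$ be its clusters and its time of largest jump. If there are fewer than $n$ free spectators, select none and draw $B$ independently. In either case $B$ is $\mathrm{Bin}(n,1/2)$ and is independent of the reference history.

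By Chebyshev's inequality, except with probability $\varepsilon/3$, at most $\eta N$ labels are $\le\alpha$ and at least $(1-\eta)N+1$ labels are $<1-\alpha$. For $t\in I_\eta$, the first $t$ steps then consist of $B$ selected spectators and the first $t-B$ steps of the reference history. The selected spectators contribute only dimers, which proves Eq.~\eqref{eq:shift}.

If $\tm\in I_\eta$, the largest jump exceeds $\Delta(0)=1$. Jumps of size at least two are made by nonspectators, and their sizes and order are unaffected by moving isolated dimers. The same step thus makes the first largest jump in both histories, which proves Eq.~\eqref{eq:tshift}.
\end{proof}

Since $\Pi_{\tm+k}=\Pi^*_{t^*+k}$, the variable $B$ displaces the curve $\mathcal C_1(t)$ without changing its shape. This is an exact version of part of the displacement seen in Fig.~4 of Ref.~\cite{LWD24}.

The proof uses only that decisions depend on the cluster sizes at the ends of the offered bonds. It applies equally to standard bond percolation, where a coin makes every decision. The normal component is therefore not caused by the suppression of large clusters. What distinguishes EP is a critical window narrow enough to expose it.

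\subsection{The fluctuation of dynamic pseudocritical points}

To apply Eq.~\eqref{eq:tshift} we must know that $\tm$ is not too close to either end of the process. The following is proved in Sec.~\ref{s5}.

\begin{theorem}\label{th2}
For both rules and every $d\ge2$, there is a constant $C$ such that w.h.p.
\[
V/100\le\tm\le N-V\ell^{-C}.
\]
Moreover, w.h.p., once only $V\ell^{-C}$ bonds are empty, $\mathcal C_1=(1-o(1))V$ and $\mathcal C_2=O(\ell^4)$.
\end{theorem}

Together, the two theorems give the main result.

\begin{theorem}\label{th3}
Consider either rule in any dimension $d\ge2$.

(a) With probability $1-O(\ell^C/V)$ we have $\TL=X_L+B/V$, where $B\sim\mathrm{Bin}(n,1/2)$ is independent of $X_L$ and $n\ge V\ell^{-C}$. Furthermore,
\[
\sigma(\TL)\ge V^{-1/2}\ell^{-C},
\]
so that $\theta\le1/2$ whenever this exponent exists.

(b) If $\limsup T_L<d$, then $\liminf\sqrt V\,\sigma(\TL)>0$.

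(c) If $\TL\to T_c<d$ in probability, then for any numbers $a_L$, every limit law of $\sqrt V(\TL-a_L)$ is the convolution of a probability law with a nondegenerate normal law.
\end{theorem}

\begin{proof}
Take $\eta$ to be a sufficiently negative power of $\ell$. Then $\tm\in I_\eta$ w.h.p.\ by Theorem~\ref{th2}, and Theorem~\ref{th1} gives the decomposition with $X_L=t^*/V$.

Every value of $B$ has probability at most $n^{-1/2}$. So for any $a$ and any $x\ge0$,
\begin{equation}\label{eq:anti}
\PP(|\tm-a|\le x,\ \tm\in I_\eta)\le\frac{2x+1}{\sqrt n}+\varepsilon .
\end{equation}
Take $a=\EE\tm$ and $x=\sqrt n/8$. If $\PP(\tm\in I_\eta)\to1$, it follows that $\mathrm{Var}\,\tm\ge n/100$ for large $V$. This completes (a).

For (b), we need only consider those $L$ for which $\sigma(\TL)\le V^{-1/2}$. For them, Chebyshev's inequality and the bound $\tm\ge V/100$ give $\PP(\tm\in I_\eta)\to1$ with a fixed $\eta$. Then $n$ is proportional to $V$.

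In (c), $\eta$ can again be fixed, and $(B-n/2)/\sqrt V$ has a nondegenerate normal limit. The independent remainder is tight whenever the sum converges in law, so it converges along a subsequence.
\end{proof}

The measured thresholds are $T_c\approx1.05$ for $d=2$ and $T_c<1$ for $d\ge3$~\cite{LWD24}, far below $d$. The exponents fitted there for EP agree with $\theta\le1/2$ within their errors. The only clear departure from $1/2$, the value $0.485(1)$ for the product rule in $d=2$, lies on the permitted side.

\section{Difference between the two ensembles}\label{s4}

At a fixed bond density $\eta$ is a constant, so no logarithms arise and Theorem~\ref{th2} is not needed.

\begin{corollary}\label{cor}
Fix $0<\eta<1/2$. The constants below may depend on $\eta$.

(a) If $t,t+k\in I_\eta$ and $k\ge1$, the laws of $\Pi_t$ and $\Pi_{t+k}$ differ in total variation by at most $Ck/\sqrt V$.

(b) If $[t-x,t+x]\subset I_\eta$, then
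\[
\PP(|\tm-t|\le x)\le C(x+1)/\sqrt V.
\]

(c) Let $0<T<d$, and let $f_V$ be observables with $|f_V|\le1$. Every pointwise limit of $y\mapsto\langle f_V(\Pi_{\lfloor TV+y\sqrt V\rfloor})\rangle$ extends to an entire function of $y$.
\end{corollary}

\begin{proof}
By unimodality, the total variation distance between $B$ and $B+1$ is $\max_j\PP(B=j)\le n^{-1/2}$. With Eq.~\eqref{eq:shift} this gives (a). Part (b) is Eq.~\eqref{eq:anti}.

For (c), choose $\eta$ so that $T/d$ lies strictly between $\eta$ and $1-\eta$. By Eq.~\eqref{eq:shift} and the local limit theorem for $B$, the average is, up to $o(1)$, the convolution of a function bounded by $1$ with a normal density of fixed variance $v>0$. Such convolutions are entire and bounded by $e^{(\mathrm{Im}\,y)^2/2v}$. Montel's theorem completes the proof.
\end{proof}

Suppose that $0<T_c<d$ and that $\mathcal C_1$, rescaled by a positive power of $V$, has a limit law at the densities $T_c+yV^{-1/\nu^*}$. If $1/\nu^*>1/2$, part (a) shows that this law cannot depend on $y$. Conventional FSS with the exponents of Ref.~\cite{LWD24} is thus impossible, however large the system and however accurate the estimate of $T_c$.

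Part (b) quantifies the mixing of phases described in Refs.~\cite{LWD23,LWD24,LFFD}. A sample taken at $T_c$ lies within $O(V^{-1/\nu^*})$ of its own pseudocritical point with probability $O(V^{1/2-1/\nu^*})$. With the value $1/\nu^*=0.616$ measured for the product rule in $d=3$, this is $O(V^{-0.116})$.

Part (c) shows that, on the scale $V^{-1/2}$, bounded observables on lattices cannot have singular scaling functions of the kind proposed in Ref.~\cite{GCBSP}.

\section{Location of the dynamic pseudocritical point}\label{s5}

We now prove Theorem~\ref{th2}. A bond between large clusters is inserted only against a competitor that is at least as heavy, and such competitors could be scarce. We therefore track a size $s$ for which a fixed fraction of the empty bonds has weight at least $\omega(s)$. We show that $s$ grows to the system size in $O(\ln\ell)$ stages, nearly all of which reduce $M$ by only a constant factor.

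Throughout this section $M\ge V^{9/10}$. Chernoff bounds are applied to sums of indicators with bounded conditional probabilities, by comparison with binomial variables.

\subsection{Cuts and sparse sets}

Call two bonds neighbors if they lie in a common plaquette, and call a set of bonds \emph{linked} if it is connected under this relation. Let $\partial U$ denote the set of bonds with exactly one end in the set of sites $U$.

We use the isoperimetric inequality $|\partial U|\ge c|U|^{1-1/d}$ for $|U|\le V/2$~\cite{BL}. We also use that $|\partial U|\ge2d\ge4$ for every nonempty proper $U$. Since boundary bonds of clusters are empty, there are never more than $M/2+1$ clusters. The next proof is a cycle-space argument in the spirit of Ref.~\cite{Timar}.

\begin{lemma}\label{l1}
Let $X\subset U$ and $X'\subset U^c$ be connected sets of at least $r$ sites each. Then $\partial U$ contains a linked set of at least $c\sqrt r$ bonds.
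\end{lemma}

\begin{proof}
Each maximal linked subset $F$ of $\partial U$ meets every plaquette in an even number of bonds. If $F$ meets some straight loop around the torus an odd number of times, it meets all $L^{d-1}$ parallel loops, and $|F|\ge\sqrt V$.

Otherwise $F$ meets every cycle evenly. Then $F=\partial U_F$ for some $U_F$ with $|U_F|\le V/2$, and $|F|\ge c\sqrt{|U_F|}$.

If the lemma failed, every $F$ would be of the second kind, with $|U_F|<r$. No bond of $F$ has both ends in $X$ or both in $X'$, so both sets would be disjoint from every $U_F$. A path from $X$ to $X'$ would then cross $\partial U$ an even number of times, which is impossible.
\end{proof}

Call a set of bonds \emph{sparse} if it contains at most half of every linked set of at least $\ell^2$ bonds. The following is a Peierls estimate.

\begin{lemma}\label{l2}
Let $S$ be a set of empty bonds that depends on the past and only shrinks with time. Let a clock advance by $1/M$ at each step in which all $e\in S$ have $p_e\ge1/(25M)$. There is a constant $A$ such that, w.h.p., $S$ is sparse whenever the clock has reached $A$.
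\end{lemma}

\begin{proof}
Any $j$ given bonds are all still in $S$ when the clock reaches $A$ with probability at most $e^{-jA/25}$. There are at most $NC^j$ linked sets of $j$ bonds, each with $2^j$ subsets. The failure probability is therefore at most $\sum_{j\ge\ell^2}N(2C)^je^{-jA/50}$, which is $O(e^{-\ell^2})$ for large $A$.
\end{proof}

\subsection{Heavy bonds}

Let $H_W$ be the number of empty bonds of weight at least $W$, which we call heavy. A heavy bond is inserted only when both offered bonds are heavy.

\begin{lemma}\label{l3}
The following hold w.h.p.

(a) If $H_W\ge h\ge V^{9/10}$ at some step, then $H_W\ge19M/20$ at all later steps with $M\le h/40$.

(b) Suppose $H_{\omega(s)}\ge19M/20$ when $M=M_0$. At one of the next $3M_0/4$ steps, at least $M/20$ empty bonds are internal to clusters of size at least $s$.

(c) If $\ell\le W\le V^{1/100}$, then $H_W\ge V/W^2$ at some step with $M\ge V/(4W)$.
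\end{lemma}

\begin{proof}
(a) Write $H=H_W$. In one step, $1/H-1/M$ increases by at most
\[
\frac{\mathbf 1\{\text{a heavy bond is inserted}\}}{H(H-1)}-\frac1{M(M-1)}.
\]
This has conditional mean zero, and it is $O(V^{-9/5})$ as long as $1/H-1/M\le2/h$. By Azuma's inequality its partial sums stay below $V^{-5/4}=o(1/h)$ w.h.p. Initially $1/H-1/M\le1/h$, so the bound $2/h$ is never exceeded. Hence $H\ge M(1-2M/h)$.

(b) At most $M_0/2$ future steps merge clusters, and at most $M_0/20$ insert a bond lighter than $\omega(s)$. So at least $M_0/5$ of the next $3M_0/4$ steps insert a bond internal to a cluster of size at least $s$. If fewer than $M/20$ such bonds were empty at every step, each step would insert one with probability at most $1/10$. A Chernoff bound excludes this.

(c) When $M=\lceil V/(4W)\rceil$, the bound on the number of clusters shows that at least $V/2$ sites lie in clusters of size at least $W$. Each step adds fewer than $2W$ such sites, so at least $V/(4W)$ steps have added some.

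Each of these steps either inserts a heavy bond, or creates a cluster of size in $[W,2W)$ from two smaller ones. In the second case pick one of its boundary bonds, which is empty and heavy. A bond arises at most once in the first way and twice in the second. So at least $V/(12W)$ bonds have been empty and heavy at some time.

If $H_W<V/W^2$ throughout, each step inserts a heavy bond with probability at most $16/W^2$. Then w.h.p.\ only $O(V/W^2)$ bonds have ever been empty and heavy, a contradiction.
\end{proof}

\subsection{Growth from one scale to the next}

At scale $s$, call a cluster \emph{large} if it has at least $s/4$ sites, and \emph{small} otherwise. Let $S_s$ be the set of bonds joining two distinct small clusters. It only shrinks with time. Call a step \emph{fast} if every empty bond has $p_e\ge1/(25M)$.

\begin{lemma}\label{l4}
Let $\lambda\ge\ell^4$ and $s\ge\lambda^{26}$. Suppose that when $M=M_0$, the set $S_s$ is sparse and at least $M_0/20$ empty bonds are internal to clusters of size at least $s$. Suppose also that
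\begin{equation}\label{eq:cases}
s\le M_0\lambda^{-10}\quad\text{or}\quad s\ge M_0\lambda^{7}.
\end{equation}
Then w.h.p., during the next $M_0/200$ steps, either $H_{\omega(\lambda s)}$ reaches $M_0/50$, or at least $M_0/400$ steps are fast.
\end{lemma}

\begin{proof}
Tag the internal bonds mentioned in the statement. At least $9M_0/200$ of them stay empty throughout. If there is only one large cluster, they all lie in it and have the maximal weight, so the step is fast by Eq.~\eqref{eq:p}.

We work in \emph{rounds}, each consisting of two halves of $\lfloor M_0\lambda^{-2}\rfloor$ steps. A round begins whenever none is in progress and at least two large clusters exist. All steps outside rounds are fast. So unless the second alternative holds, at least $c\lambda^2$ rounds are completed.

\emph{Carriers.} At the start of a round, let $z$ be the largest size such that at least $M_0/50$ empty tagged bonds lie in clusters of size at least $z$. If $z\ge\lambda s$ we are done, so assume $z<\lambda s$. Let the \emph{mass} $\mu(X)$ of a cluster $X$ be its number of empty tagged bonds at this moment. The clusters of size at most $z$ have total mass at least $M_0/40$.

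By Lemma~\ref{l1}, each large cluster has at least $c\sqrt s$ boundary bonds, so there are $O(M_0/\sqrt s)$ large clusters. Those with $\mu(X)<\lambda$ therefore have total mass $o(M_0)$. Call $X$ a \emph{carrier} if $|X|\le z$ and $\mu(X)\ge\lambda$. The carriers have total mass $\mu\ge M_0/50$, and each satisfies
\[
s\le|X|<\lambda s,\qquad\mu(X)\le m\equiv\min(d\lambda s,M_0).
\]
By Eq.~\eqref{eq:p} and a Chernoff bound, w.h.p.\ every carrier keeps at least half of these $\mu(X)$ bonds empty during the round. We call this event \emph{retention}.

A carrier is \emph{promoted} once the cluster containing it has gained $s/4$ sites in the round. In particular, merging with another large cluster promotes it. We claim that, with conditional probability at least $1/2$, the round promotes carriers of total mass at least $\mu/2$.

The claim implies the lemma. A tagged bond can lie in a promoted carrier in at most $4\lambda$ rounds, so at most $400\lambda$ rounds can succeed. Yet w.h.p.\ more than this number of $c\lambda^2$ rounds would succeed, unless one of them begins with $z\ge\lambda s$.

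\emph{First half: creating contacts.} Fix a carrier $X$. By Lemma~\ref{l1} and sparseness, every cut separating $X$ from the other large clusters contains at least $c\sqrt s$ bonds outside $S_s$. By Menger's theorem, $k\ge c\sqrt s$ bond-disjoint lattice paths avoiding $S_s$ lead from $X$ to other large clusters.

Shorten each path so that all its interior sites lie in small clusters. As it avoids $S_s$, these sites lie in a single cluster. Each path thus supplies a \emph{bridge}: either one empty bond from $X$ to a large cluster $X'$, or two empty bonds, from $X$ to a small cluster $D$ and from $D$ to $X'$.

Call a bridge \emph{open} if one of its bonds joins the current cluster of $X$ to another large cluster. While $X$ is unpromoted, open bridges stay open, and a bridge is closed only if the cluster of $D$ is still small. By Eq.~\eqref{eq:w}, the first bond of a closed bridge has weight at most $w(5z/4,z/4)\le\omega(z)$. At least $M_0/60$ empty tagged bonds have weight at least $\omega(z)$, so this bond is inserted with probability at least $1/(60M_0)$. Its insertion opens the bridge.

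Hence, while $X$ is unpromoted and fewer than $k/2$ bridges are open, each step opens a new one with probability at least $k/(120M_0)$. By a Chernoff bound, w.h.p.\ every carrier ends the first half either promoted or with at least
\begin{equation}\label{eq:K}
K=\lceil c\lambda^{-2}\sqrt s\,\rceil\ge c\lambda^{11}
\end{equation}
bonds to other large clusters. For each unpromoted carrier, \emph{mark} $K$ of these bonds. Inserting any of them promotes it.

\emph{Second half: merging.} Let $\zeta$ be the number of steps of the second half until mass $\mu/2$ has been promoted in the round, or retention fails, or the round ends. By Markov's inequality, the claim follows from $\EE\zeta=o(M_0\lambda^{-2})$.

At each of these steps, let every unpromoted carrier $X$ give a share $\mu(X)/K$ to each of its marked bonds. Unpromoted carriers lie in distinct clusters, so a bond $e$ receives at most two shares. Its total share $a_e$ is at most $a_{\max}\equiv2\min(m,\mu)/K$.

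The weights fall into at most $3\ell$ classes $[2^i,2^{i+1})$. Choose a class $i$ whose total share $a$ is at least $\mu/(6\ell)$, and say that the step has type $i$. Let $Y_i$ be the total mass promoted so far by the insertion of a carrier's own marked bond while that bond was in class $i$. In a step of type $i$, the expected increase of $Y_i$ is
\begin{equation}\label{eq:drift}
K\sum_{e\text{ in class }i}a_ep_e .
\end{equation}
Put $h=M_0\lambda^{-8}$. We distinguish two kinds of steps.

(i) \emph{Steps of type $i$ with $Y_i\ge h$.} By the first inequality in Eq.~\eqref{eq:w}, a promotion through a bond of class $i$ raises the tagged bonds of the carrier to weight at least $2^{i+1}$. Retention then gives $R(e)\ge h/2$ for all $e$ in class $i$. So Eq.~\eqref{eq:drift} is at least $K\mu h/(12\ell M_0^2)$. Since $\sum_iY_i\le\mu$, the expected number of these steps is at most
\[
\frac{12\ell M_0^2}{Kh}=O(\ell M_0\lambda^{-3}).
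\]

(ii) \emph{Steps of type $i$ with $Y_i<h$.} Here the marked bonds of class $i$ serve as each other's competitors. In each pair, one bond is at least as heavy as the other, so
\[
\sum_ea_eR(e)\ge\sum_{\{e,f\}}\frac{a_ea_f}{a_{\max}}
\ge\frac{a^2-a\,a_{\max}}{2a_{\max}}\ge\frac{a^2}{4a_{\max}}.
\]
The last inequality uses $a_{\max}\le a/2$, which holds because $K\ge24\ell$. Hence Eq.~\eqref{eq:drift} is at least $cK^2/(\ell^2m)$. For each $i$, these steps raise $Y_i$ by at most $h+2m$ in total. Summing over $i$ and using Eq.~\eqref{eq:K}, their expected number is at most
\[
C\ell^3\lambda^4\,m(h+2m)/s .
\]
In the first case of Eq.~\eqref{eq:cases} we have $m\le d\lambda s\le h$. In the second we use $m,h\le M_0$. Either way the bound is $O(\ell^3M_0\lambda^{-3})$.

As $\lambda\ge\ell^4$, both contributions are $o(M_0\lambda^{-2})$. This proves the claim.
\end{proof}

\subsection{Completion of the proof}

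All statements below hold w.h.p.

\emph{Iteration over scales.} Say that scale $s$ is \emph{reached} when $H_{\omega(s)}\ge M/50$. By Lemma~\ref{l3}(c) and (a), the scale $\ell^{104}$ is reached at a step with $M\ge V\ell^{-C}$.

From a reached scale $s$ we make an \emph{attempt}, in four stages.
\begin{enumerate}
\item Wait until $H_{\omega(s)}\ge19M/20$ holds from then on [Lemma~\ref{l3}(a)].
\item All bonds of $S_s$ are lighter than $\omega(s)$, so they now have $p_e\ge19/(20M)$. Wait until $S_s$ is sparse (Lemma~\ref{l2}).
\item Wait until $M/20$ empty bonds are internal to clusters of size at least $s$ [Lemma~\ref{l3}(b)].
\item Apply Lemma~\ref{l4}, with $\lambda$ chosen below.
\end{enumerate}
An attempt reduces $M$ by at most a constant factor. It either \emph{succeeds}, by reaching the scale $\lambda s$, or it adds at least $1/400$ to the sum of $1/M$ over fast steps. In the second case we repeat it at the same scale. We stop when this sum reaches the constant $A$ of Lemma~\ref{l2}, so only $O(1)$ attempts are unsuccessful.

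As long as $M/s\ge\ell^{40}$ at stage 4, choose
\[
\lambda=\min\{s^{1/26},(M/s)^{1/10}\}\ge\ell^4,
\]
which meets the first condition in Eq.~\eqref{eq:cases}. Each success either multiplies $\ln s$ by $27/26$, or multiplies $\ln(M/s)$ by at most $9/10$. Both quantities are monotone and lie between $1$ and $2\ell$. So this regime lasts for $O(\ln\ell)$ attempts, and it ends with $M\ge V\ell^{-C}$.

When first $M/s<\ell^{40}$, we therefore have $s\ge V\ell^{-C}$. Abandon the current attempt and wait until $M\le s\ell^{-28}$, which reduces $M$ by a factor of at most $\ell^{68}$. From then on use $\lambda=\ell^4$, which meets the second condition in Eq.~\eqref{eq:cases}. No scale above $V$ can be reached, so only $O(1)$ further successes are possible.

The procedure thus stops while $M\ge V\ell^{-C}$, which also justifies the standing assumption $M\ge V^{9/10}$. By Lemma~\ref{l2}, the set of \emph{all} empty bonds is sparse from then on. The boundary of a cluster is empty, so Lemma~\ref{l1} gives $\mathcal C_2=O(\ell^4)$ at all later times.

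Increase $C$ if necessary so that $C\ge5$, and let $t_1=N-\lceil V\ell^{-C}\rceil$. At time $t_1$ there are $O(V\ell^{-5})$ clusters, so $\mathcal C_1=(1-o(1))V$. All later jumps are $O(\ell^4)$.

\emph{Early jumps are small.} By Eq.~\eqref{eq:p}, any $j$ given bonds are all inserted by time $t$ with probability at most $[2t/(N-t)]^j$. At most $(2d\mathrm e)^j$ trees with $j$ bonds contain a given site. For $t=\lceil V/100\rceil$ the product of these bounds is below $8^{-j}$. Hence $\mathcal C_1\le\ell^2$ up to this time.

\emph{A large jump occurs.} Put $\kappa=L^{1/3}$, and suppose that $\mathcal C_2<\kappa$ up to time $t_1$. The first cluster to reach size $\kappa$ has fewer than $2\kappa$ sites, and afterwards it absorbs only clusters smaller than $\kappa$. Fix a site $x_0$ in it, and let
\[
Z=\sum_x\mathrm e^{\,\mathrm{dist}(x,x_0)/\kappa},
\]
summed over the current cluster of $x_0$. Initially $Z\le2\kappa\mathrm e^2$.

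An absorption through a bond at $x$ adds at most $\mathrm e\kappa$ times the term of $x$. So while $\mathcal C_2<\kappa$, each step multiplies the expectation of $Z$ by at most $1+4d\mathrm e\kappa/M$. The sum of $1/M$ up to $t_1$ is $O(\ln\ell)$. The process $Z$, stopped if $\mathcal C_2$ reaches $\kappa$, therefore has expectation at most $\mathrm e^{O(\kappa\ln\ell)}$.

At time $t_1$, however, the cluster has more than $V/2$ sites. It contains a site at distance at least $L/8$ from $x_0$, so $Z\ge\mathrm e^{\kappa^2/8}$. By Markov's inequality, w.h.p.\ $\mathcal C_2\ge\kappa$ at some time before $t_1$.

Since $\mathcal C_2(t_1)<\kappa$, a later step merges the only two clusters of size at least $\kappa$, and this step has $\Delta\ge\kappa$. That exceeds every jump made before time $V/100$ or after time $t_1$, which proves Theorem~\ref{th2}. \hfill$\square$

\section{Conclusions}\label{s6}

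For the product and sum rules in every dimension $d\ge2$, we have shown that the dynamic pseudocritical point contains an independent, asymptotically normal component, and that $\theta\le1/2$. The component comes from insertions that can be moved in time without changing the probability of the history. It smooths all large-cluster observables at fixed bond density over a range $V^{-1/2}$, and it drops out of the event-based ensemble.

The full normal law proposed in Ref.~\cite{LWD24} is not proved here. The constant in Theorem~\ref{th1} is very small, and we do not claim that $B$ accounts for most of the variance. Three questions remain. The first is to bound the variance of the remainder $X_L$ by $C/V$ and to show that it is normal too. The second is to prove that $\TL$ converges to a threshold $T_c<d$, which would remove the logarithms from Theorem~\ref{th3}. The third is to establish the inequality $1/\nu^*>1/2$, which is the only input from simulation, apart from $T_c<d$, in our comparison of the two ensembles.

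\end{document}
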